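\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{A short proof of Pansu's bound in the quasisymmetric
H\"older-equivalence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{pf}{\begin{trivlist}\item[]{\bf Proof\ }}
{\mbox{}\hfill\rule{.08in}{.08in}\end{trivlist}}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\vol{\mathrm{vol}}

\begin{document}
\maketitle

\begin{abstract}
Pansu showed that the quasisymmetric H\"older exponent of a Carnot group of
topological dimension $n$ and Hausdorff dimension $Q$ is at most
$\frac{n-1}{Q-1}$. We give a one page proof. Its only tools are Fubini's
theorem and the triangle inequality in $L^p$.
\end{abstract}

\setcounter{tocdepth}{1}
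\tableofcontents

\section{The problem}

\subsection{H\"older parametrizations of Carnot groups}

Let $G$ be a Carnot group of topological dimension $n\geq 2$, with a
Carnot-Carath\'eodory metric of Hausdorff dimension $Q$. In \cite{Gromov},
M. Gromov asked for which $\alpha$ an open subset of $G$ can be the image of
an open subset of $\R^n$ under a $C^\alpha$ homeomorphism, and he proved that
$\alpha\leq\frac{n-1}{Q-1}$ is necessary. Other approaches to Gromov's H\"older
bounds can be found in \cite{BKP} and \cite{HS}. In these works, the target
carries the Carnot-Carath\'eodory metric itself.

\subsection{Allowing a quasisymmetric change of metric}

In \cite{Pansu}, P. Pansu considers targets whose metric is known only up to
quasisymmetry. Recall that a homeomorphism $q:(U,d)\to(X',d')$ is
\emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,+\infty)$,
\[
d(w,y)\leq t\,d(w,z)\quad\Longrightarrow\quad
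d'(q(w),q(y))\leq\eta(t)\,d'(q(w),q(z)).
\]

\begin{defi}[\cite{Pansu}]
\label{def}
The exponent $\alpha_{qs}(G)$ is the supremum of those $\alpha>0$ for which one
can find nonempty open sets $U\subset G$ and $\Omega\subset\R^n$, a metric
space $X'$, and homeomorphisms
\[
q:U\to X',\qquad f:\Omega\to X',
\]
with $q$ quasisymmetric, $f$ of class $C^\alpha$ and $f^{-1}$ Lipschitz.
\end{defi}

The main result of \cite{Pansu} is that Gromov's bound holds for this exponent
too.

\begin{thm}[Pansu]
\label{main}
Every Carnot group $G$ of topological dimension $n\geq2$ and Hausdorff
dimension $Q$ satisfies $\alpha_{qs}(G)\leq\frac{n-1}{Q-1}$.
\end{thm}

The motivation comes from curvature pinching. As explained in \cite{Pansu}, if
the complex hyperbolic plane $H^2_\C$ is quasiisometric to a complete simply
connected manifold with sectional curvature in $[-1,\delta]$, $\delta<0$, then
the ideal boundary of that manifold provides such a space $X'$, with $G$ the
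first Heisenberg group and $\alpha=\sqrt{-\delta}$. Theorem \ref{main} then
gives $\delta\geq-\frac49$.

The purpose of this note is to give an elementary proof of Theorem \ref{main}.

\section{The method}

The proof in \cite{Pansu}, the only earlier one that we know of, looks for a
hyperplane whose image in $X'$ has large dimension. To find it, Pansu builds
packing pre-measures and energies on $X'$, studies their behaviour under
quasisymmetric and H\"older maps, and proves a coarea inequality and a modulus
estimate for them.

We do not measure anything in $X'$. We work with the map
$g=f^{-1}\circ q$ from $G$ to $\R^n$, and with the exponent
\[
p=1+\frac{n-1}{\alpha}.
\]
If $g$ sends the ends of a horizontal segment of length $r$ to points at
distance $D$, then the image of a $2r$-ball contains a tube of thickness about
$D^{1/\alpha}$ joining these points. So this image has volume at least
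$\mathrm{const.}\,D^p$. On average, images of $2r$-balls have volume $O(r^Q)$.
Thus a horizontal step of length $r$ moves $g$ by $O(r^{Q/p})$ in $L^p$ norm.
Since $1/r$ such steps move $g$ by a definite amount, $Q\leq p$. This is the
required inequality. Sections \ref{balls} and \ref{proof} give the details.
Section \ref{other}, which is not needed for Theorem \ref{main}, deals with
more general spaces $X'$.

The ingredients have well known ancestors. Bounding displacements by the
measure $A\mapsto\vol(g(A))$ is the classical route to absolute continuity of
quasiconformal maps, see \cite{Vaisala}. Slicing the tube by hyperplanes is an
elementary counterpart of Pansu's coarea inequality. Averaging over parallel
horizontal segments is the idea behind the length-area arguments of
\cite{confdim} and \cite{Pansu}. Here it takes the form of a standard fact:
functions whose $L^p$ modulus of continuity is $o(r)$ are constant. See
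\cite{Brezis} for such criteria, and \cite{BP} for their link with conformal
dimension. Our contribution is Lemma \ref{tube}, and the observation that it
reduces Theorem \ref{main} to this fact.

\section{Images of balls}
\label{balls}

\subsection{Notation}

We write $d$ for the metric of $G$, $B(x,r)$ for open balls and $\vol$ for
Lebesgue measure on $\R^n$. Fix a horizontal unit vector $v$ in the Lie algebra
and put $h_t=\exp(tv)$. We use the following basic properties of Carnot groups,
see \cite{LD}.
\begin{itemize}
\item Closed balls are compact. Left translations and dilations multiply $d$ by
constants.
\item Haar measure $dx$ is invariant under right as well as left translations.
Balls of radius $r$ have measure $b\,r^Q$, for a constant $b>0$.
\item $d(xh_s,xh_t)\leq|s-t|$ for all $x\in G$ and $s,t\in\R$.
\end{itemize}

Let $q$ and $f$ be as in Definition \ref{def}, and choose $L$ such that
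\[
L^{-1}|a-a'|\leq d'(f(a),f(a'))\leq L\,|a-a'|^\alpha
\qquad(a,a'\in\Omega).
\]
The homeomorphism $g=f^{-1}\circ q:U\to\Omega$ then satisfies, with
$K=L^2\eta(1)$,
\begin{equation}
\label{three}
d(w,y)\leq d(w,z)\quad\Longrightarrow\quad
|g(w)-g(y)|\leq K\,|g(w)-g(z)|^\alpha .
\end{equation}
The space $X'$ plays no further role.

\subsection{A lower bound on volume}

\begin{lem}
\label{tube}
Let $p=1+\frac{n-1}{\alpha}$. There is a constant $C=C(n,\alpha,K)$ such that,
whenever $U$ contains the closure of $B=B(x,2r)$,
\[
|g(xh_r)-g(x)|^p\leq C\,\vol(g(B)).
\]
\end{lem}

\begin{pf}
Put $D=|g(xh_r)-g(x)|$ and $s=(D/2K)^{1/\alpha}$. Let $w=xh_t$, with
$0\leq t\leq r$. Both $x$ and $xh_r$ are within distance $r$ of $w$, whereas
every $z\in\partial B$ is at distance at least $r$ from $w$. By (\ref{three}),
\[
D\leq|g(w)-g(x)|+|g(w)-g(xh_r)|\leq 2K\,|g(w)-g(z)|^\alpha .
\]
So $g(w)$ is at distance at least $s$ from $g(\partial B)$. Since $g(B)$ is
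open and $g(\overline B)$ is compact, the boundary of $g(B)$ in $\R^n$ lies in
$g(\partial B)$. Hence $g(B)$ contains the open Euclidean ball of radius $s$
centered at $g(w)$.

Consider the hyperplanes which cross the straight segment $[g(x),g(xh_r)]$
orthogonally. Each of them meets the curve $t\mapsto g(xh_t)$, $0\leq t\leq r$,
so its intersection with $g(B)$ contains an $(n-1)$-dimensional disk of radius
$s$. If $\omega$ is the volume of the unit ball of $\R^{n-1}$, Fubini's theorem
gives
\[
\vol(g(B))\geq\omega\,s^{n-1}D=\omega\,(2K)^{1-p}D^p .
\]
\end{pf}

\section{Proof of the main theorem}
\label{proof}

Write $B_R$ for the $R$-ball centered at the identity of $G$. Precomposing $g$
with a left translation and a dilation does not affect (\ref{three}), so we may
assume that $\overline{B_4}\subset U$. Then $\mu(A)=\vol(g(A))$ is a finite
Borel measure on $B_4$. For $0<r\leq 1$, Lemma \ref{tube} and Fubini's theorem
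give
\begin{equation}
\label{step}
\begin{split}
\int_{B_2}|g(xh_r)-g(x)|^p\,dx
&\leq C\int_{B_2}\mu(B(x,2r))\,dx\\
&\leq C\int_{B_4}\Big(\int_{B(y,2r)}dx\Big)\,d\mu(y)=C'\,r^Q,
\end{split}
\end{equation}
where $C'=2^Q\,b\,C\,\mu(B_4)$.

Take $r=1/k$, with $k$ a positive integer. For $0\leq j<k$, the right
translation $x\mapsto xh_{jr}$ preserves Haar measure and maps $B_1$ into
$B_2$. The triangle inequality in $L^p(B_1,dx)$ and (\ref{step}) therefore
yield
\[
\big\|g(xh_1)-g(x)\big\|_p
\leq\sum_{j=0}^{k-1}\big\|g(xh_{jr}h_r)-g(xh_{jr})\big\|_p
\leq k\,\big(C'k^{-Q}\big)^{1/p}.
\]
The left hand side does not depend on $k$, and it is positive because $g$ is
injective. Letting $k$ tend to infinity, we get $Q\leq p=1+\frac{n-1}{\alpha}$,
that is, $\alpha\leq\frac{n-1}{Q-1}$. Theorem \ref{main} is proved.
\hfill\rule{.08in}{.08in}

\begin{rem}
Only (\ref{three}) was used, so it is enough that $q$ satisfy the quasisymmetry
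condition for $t=1$. Moreover, if $f^{-1}$ is merely $C^\beta$, then
(\ref{three}) holds with exponent $\alpha\beta$, and we obtain
$\alpha\beta\leq\frac{n-1}{Q-1}$.
\end{rem}

\section{Other spaces}
\label{other}

Pansu derives Theorem \ref{main} from a statement in which $\R^n$ is replaced
with a Carnot group and $X'$ is a more general metric space,
\cite[Section 6.2]{Pansu}. The idea of Lemma \ref{tube} applies there as well.

\subsection{Functions of finite energy}

Let $\ell\geq1$. For a ball $B$, let $\ell B$ be the concentric ball with
$\ell$ times the radius. Write $|E|$ for the Lebesgue measure of $E\subset\R$.
A continuous function $u:X'\to\R$ has \emph{finite $p$-energy with parameter
$\ell$} if the sums $\sum_i|u(B_i)|^p$ are uniformly bounded over all families
of balls $B_i$ of small enough radii such that the $\ell B_i$ are disjoint.
(Pansu allows unions of $N$ such families, which does not affect finiteness.)
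The \emph{energy dimension} $Q_\ell(X')$ is the infimum of the $p$ for which
some nonconstant $u$ has this property.

\begin{prop}
\label{energy}
Let $X$ be a nonempty open subset of a Carnot group of Hausdorff dimension
$P\geq1$. Let $f$ be a $C^\alpha$ homeomorphism from $X$ to a metric space
$X'$, with Lipschitz inverse. Then $Q_\ell(X')\leq1+\frac{P-1}{\alpha}$ for
every $\ell>1$.
\end{prop}

\begin{pf}
Put $p=1+\frac{P-1}{\alpha}$. Identify $X'$ with $X$ by means of $f$, so that
$L^{-1}d\leq d'\leq L\,d^\alpha$. Let $m$ denote Haar measure, normalized so
that $d$-balls of radius $s$ have measure $s^P$. Fix a $d$-ball
$W=B(o,2\rho)\subset X$ and set $u(x)=\min\{d(o,x),\rho\}$.

Let $B$ be a $d'$-ball of radius $r>0$, with $r$ so small that
$s=((\ell-1)r/L)^{1/\alpha}$ is at most $\rho$. Put $D=|u(B)|$ and note that
$D\leq 2Lr$. A maximal $2s$-separated subset of $u(B)\cap[0,\rho)$ has at least
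$D/4s$ elements. Choose a preimage in $B$ of each of them. The open $d$-balls
of radius $s$ centered at these preimages are disjoint, and they lie in
$\ell B\cap W$. Hence
\[
m(\ell B\cap W)\geq\tfrac14\,D\,s^{P-1}\geq c\,D^p,
\]
where $c>0$ does not depend on $B$. If the balls $\ell B_i$ are disjoint, it
follows that $\sum_i|u(B_i)|^p\leq m(W)/c$.
\end{pf}

\subsection{Comparison with Pansu's statement}

The conclusion in \cite[Section 6.2]{Pansu} is $\alpha\leq\frac{P-1}{Q'-1}$,
where $Q'$ is the energy dimension of $X'$, under additional connectedness
assumptions. Energy dimension is defined there with $\ell=1$, but the proof
applies it to energies with parameter larger than $2$. Read with any such
parameter, the statement is contained in Proposition \ref{energy}.

If $X'$ is doubling, the value $\ell=1$ is allowed too. Indeed, given a family
of small disjoint balls $B_i$, those whose radii lie in $(2^{-j-1},2^{-j}]$
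have $2^{-j-1}$-separated centers. So they split into a bounded number of
families in which the balls $2B_i$ are disjoint. With $u$ and $p$ as above and
$\epsilon>0$, they contribute at most $\mathrm{const.}\,2^{-j\epsilon}$ to
$\sum_i|u(B_i)|^{p+\epsilon}$, because $|u(B_i)|\leq2^{1-j}L$. Summing over $j$
gives $Q_1(X')\leq p$. We make no claim about $Q_1$ for spaces which are not
doubling.

\end{document}
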